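\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\A{\EuScript{A}}
\def\B{\EuScript{B}}
\def\E{\mathcal{E}}
\def\LL{\mathcal{L}}
\def\M{\mathcal{M}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Id{\mathrm{Id}}
\def\loc{\mathrm{loc}}

\begin{document}

\title[A short proof of regularity of conjugacy]
{A short proof of regularity of conjugacy between linear cocycles over partially hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalinin and Sadovskaya proved that, over an accessible, center bunched, volume-preserving partially hyperbolic diffeomorphism, a measurable conjugacy between two linear cocycles is continuous if one of them is fiber bunched and the other is, up to a scalar, block-triangular with uniformly bounded diagonal blocks. We give a short proof of this theorem in its full generality. The main observation is that conjugation by the triangular cocycle cannot contract a nonzero endomorphism to zero. This lets us treat the whole conjugacy at once, with no use of the invariance principle, invariant metrics, twisted cohomological equations, or induction on blocks.
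\end{abstract}

\maketitle

\section{Introduction and main results}

A basic question about cocycles is whether a measurable solution of a cohomological equation must be continuous. Kalinin and Sadovskaya \cite{KS23} answered it for a large class of linear cocycles over partially hyperbolic diffeomorphisms. The purpose of this note is to give a simpler proof of their main result, Theorem \ref{main} below.

\begin{definition}
Let $f$ be a diffeomorphism of a compact connected manifold $\M$, and let $\E$ be a finite-dimensional vector bundle over $\M$. A {\em linear cocycle} $\A$ on $\E$ is a continuous family of linear isomorphisms $\A_x:\E_x\to\E_{fx}$. Its iterates are
$$
\A^0_x=\Id,\qquad \A^n_x=\A_{f^{n-1}x}\cdots\A_x,\qquad \A^{-n}_x=(\A^n_{f^{-n}x})^{-1},\qquad n\in\N.
$$
It is {\em uniformly bounded} if\, $\sup\{\|\A^n_x\|: x\in\M,\ n\in\Z\}<\infty$. A {\em conjugacy} between $\A$ and a cocycle $\B$ on $\E'$ is a family of linear isomorphisms $C(x):\E_x\to\E'_x$ with
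\begin{equation}\label{conj}
\B_x=C(fx)\,\A_x\,C(x)^{-1}.
\end{equation}
For a measurable conjugacy these conditions are imposed almost everywhere.
\end{definition}

For real-valued H\"older cocycles, continuity of measurable solutions is due to Liv\v{s}ic \cite{L} in the hyperbolic setting and to Wilkinson \cite{W} in the partially hyperbolic one. For matrix cocycles it can fail, even near the identity, as Pollicott and Walkden showed in \cite[Section 9]{PW}. It does hold under assumptions of bounded distortion: see Schmidt \cite{Sch} and Sadovskaya \cite{S15} for hyperbolic systems, and \cite[Theorem 4.2]{KS16} for partially hyperbolic ones. Triangular cocycles, whose distortion may grow polynomially, were treated over hyperbolic systems by Kalinin, Sadovskaya and Wang \cite{KSW} and by DeWitt \cite{DW}; recent applications appear in \cite{KS26}. The three theorems below are Theorems 1.4--1.6 of \cite{KS23}. The terminology is recalled in Section \ref{prelim}.

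\begin{assumption}\label{PH}
Throughout, $f:\M\to\M$ is a $C^2$ partially hyperbolic diffeomorphism which is accessible and center bunched, and $\mu$ is an $f$-invariant probability measure equivalent to the Riemannian volume. All cocycles are over $f$.
\end{assumption}

\begin{theorem}\label{const}
Let $\A$ be the constant cocycle given by a matrix $A\in GL(d,\R)$ whose eigenvalues have equal moduli, and let $\B$ be su-$\beta$-H\"older and fiber bunched. Then every $\mu$-measurable conjugacy between $\A$ and $\B$ agrees almost everywhere with an su-$\beta$-H\"older one.
\end{theorem}

\begin{theorem}\label{perturb}
Let $\A$ be the constant cocycle given by any $A\in GL(d,\R)$, and let $0<\alpha\le1$. If an $\alpha$-H\"older cocycle $\B$ on $\M\times\R^d$ is sufficiently $C^0$ close to $\A$, then every $\mu$-measurable conjugacy between them agrees almost everywhere with one that is su-$\beta$-H\"older for some $\beta>0$.
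\end{theorem}

Both are consequences of the main theorem.

\begin{theorem}\label{main}
Let $\E$ and $\E'$ be su-$\beta$-H\"older subbundles of $\beta$-H\"older vector bundles over $\M$, and let $\A$ and $\B$ be su-$\beta$-H\"older linear cocycles on $\E$ and $\E'$ respectively. Assume that $\B$ is fiber bunched. Assume also that there are su-$\beta$-H\"older $\A$-invariant subbundles
\begin{equation}\label{flag}
\{0\}=V^0\subset V^1\subset\dots\subset V^k=\E
\end{equation}
and a positive su-$\beta$-H\"older function $\psi$ such that $\psi\A$ induces a uniformly bounded cocycle on each quotient $V^i/V^{i-1}$.

Then every $\mu$-measurable conjugacy between $\A$ and $\B$ agrees almost everywhere with an su-$\beta$-H\"older conjugacy that intertwines their stable and unstable holonomies.
\end{theorem}

The only earlier proof known to us is the one in \cite{KS23}. It transports the flag to $\E'$ by $C$, shows that $\B$ has a single Lyapunov exponent, and obtains continuity of the new flag from the invariance principle of \cite{ASV}. It then builds invariant metrics on the quotients and handles the diagonal blocks of $C$ by the bounded distortion case. The remaining blocks require a double induction and a regularity theorem for twisted cohomological equations. The arguments in \cite{KSW,DW} also proceed block by block.

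None of these steps is needed here. For $x,y$ on one stable leaf, we measure the failure of $C$ to intertwine the holonomies by an endomorphism $\Delta(x,y)$ of $\E_x$, which satisfies
$$
\Delta(f^nx,f^ny)=\A^n_x\,\Delta(x,y)\,(\A^n_x)^{-1}.
$$
For typical $x$ and $y$, Lusin's theorem makes the left side tend to zero along a subsequence. The usual way to conclude that $\Delta(x,y)=0$ is to bound $\|\A^n_x\|\,\|(\A^n_x)^{-1}\|$, and this fails already for a Jordan block. But $\Delta(x,y)$ does not depend on $n$, so it is enough to know that the conjugates of each \emph{fixed} nonzero endomorphism stay away from zero. This follows from the flag in a few lines (Lemma \ref{distal}).

The use of simultaneous returns to a Lusin set goes back to Liv\v{s}ic, and the outline of our proof is that of \cite[Theorem 4.2]{KS16}. Lemma \ref{distal} is an instance of the classical principle that a tower of isometric extensions is distal; see Furstenberg \cite{F}, and Conze and Guivarc'h \cite{CG} for linear groups. What we add is that distality of the action on endomorphisms can replace bounded distortion in this argument.

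Apart from the theorems of Lusin and Birkhoff, the proof of Theorem \ref{main} quotes one result: the theorem of Avila, Santamaria and Viana that a section which is almost everywhere invariant under holonomies has a continuous version (Theorem \ref{ASVD}). It is applied in \cite{KS23} to each block of $C$, and we apply it once. Some input of this kind is necessary, since the case $\A=\B=\Id$ of Theorem \ref{main} already contains the Burns--Wilkinson theorem \cite{BW} that $f$ is ergodic.

Section \ref{prelim} contains the definitions and the standard construction of holonomies. Theorem \ref{main} is proved in Section \ref{proof}. In Section \ref{constant} we include, for completeness, the deduction of Theorems \ref{const} and \ref{perturb}.

\section{Preliminaries}\label{prelim}

We write $x_n=f^nx$. The letter $c$ denotes positive constants which do not depend on the points or on $n$ and may change from line to line.

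\subsection{Partially hyperbolic diffeomorphisms}
\emph{Partial hyperbolicity} means that there are a $Df$-invariant splitting $T\M=E^s\oplus E^c\oplus E^u$ with $E^s,E^u\neq0$, a Riemannian metric, and positive continuous functions $\nu<1<\hat\nu$, $\gamma$, $\hat\gamma$ such that
$$
\|Df_xv^s\|<\nu(x)<\gamma(x)<\|Df_xv^c\|<\hat\gamma(x)<\hat\nu(x)<\|Df_xv^u\|
$$
for all unit vectors $v^*\in E^*(x)$. \emph{Center bunching} is the additional requirement $\hat\gamma/\gamma<\min\{\nu^{-1},\hat\nu\}$. Let $W^s$ and $W^u$ be the foliations tangent to $E^s$ and $E^u$. \emph{Accessibility} means that any two points are joined by a finite chain of arcs, each lying in a leaf of $W^s$ or $W^u$. For $n\in\N$ put
$$
\nu^n_x=\nu(x_0)\cdots\nu(x_{n-1}),\qquad \hat\nu^{-n}_x=\big(\hat\nu(x_{-1})\cdots\hat\nu(x_{-n})\big)^{-1}.
$$
We denote by $d(x,y)$ the distance along a leaf, and by $W^*_{\loc}(x)$, $*=s,u$, the ball about $x$ in its leaf of a fixed small radius. The radius is chosen so that $d(x_n,y_n)\le\nu^n_x\,d(x,y)$ for $y\in W^s_{\loc}(x)$, and $d(x_{-n},y_{-n})\le\hat\nu^{-n}_x\,d(x,y)$ for $y\in W^u_{\loc}(x)$.

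\subsection{su-$\beta$-H\"older bundles and cocycles}
Let $0<\beta\le1$. A map from $\M$ to a metric space is \emph{su-$\beta$-H\"older} if it is continuous, and $\beta$-H\"older with a uniform constant on local stable and unstable leaves. As in \cite[Section 2]{KS23}, $\beta$-H\"older bundles are embedded in a trivial bundle by a partition of unity. Thus each bundle in Theorem \ref{main} is an su-$\beta$-H\"older family of subspaces $\E_x$ of a Euclidean space, and carries the induced norm.

Let $I_{x,y}:\E_x\to\E_y$ be the orthogonal projection; we use the same symbol for $\E'$. For $y\in W^s_{\loc}(x)\cup W^u_{\loc}(x)$ we have
\begin{equation}\label{I}
\|I_{x,y}v-v\|\le c\,d(x,y)^\beta\|v\|,\qquad v\in\E_x.
\end{equation}
A cocycle $\A$, or a continuous conjugacy $C$, is \emph{su-$\beta$-H\"older} if for all such pairs
\begin{equation}\label{holder}
\begin{aligned}
\|\A_yI_{x,y}-I_{fx,fy}\A_x\|&\le c\,d(x,y)^\beta,\quad\text{respectively}\\
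\|C(y)I_{x,y}-I_{x,y}C(x)\|&\le c\,d(x,y)^\beta.
\end{aligned}
\end{equation}
Any other identifications of nearby fibers satisfying \eqref{I}, such as those in \cite{KS23}, lead to the same notions.

\subsection{Holonomies and fiber bunching}
An su-$\beta$-H\"older cocycle $\A$ is \emph{fiber bunched} if there is $\theta<1$ such that for all $x\in\M$ and $n\in\N$
$$
\|\A^n_x\|\,\|(\A^n_x)^{-1}\|\,(\nu^n_x)^\beta\le c\,\theta^n,\qquad
\|\A^{-n}_x\|\,\|(\A^{-n}_x)^{-1}\|\,(\hat\nu^{-n}_x)^\beta\le c\,\theta^n.
$$
The next proposition is well known \cite{ASV,KS13,S15}. We include the proof because these references assume H\"older continuity on all of $\M$.

\begin{proposition}\label{hol}
If $\A$ is su-$\beta$-H\"older and fiber bunched, then its {\em stable holonomies}
$$
H_{x,y}=H^{\A,s}_{x,y}=\lim_{n\to+\infty}(\A^n_y)^{-1}I_{x_n,y_n}\A^n_x:\ \E_x\to\E_y,\qquad y\in W^s(x),
$$
exist and have the following properties.
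\begin{itemize}
\item[(H1)] $H_{x,x}=\Id$ and $H_{y,z}H_{x,y}=H_{x,z}$; in particular, $H_{x,y}^{-1}=H_{y,x}$.
\item[(H2)] $H_{x_n,y_n}=\A^n_y\,H_{x,y}\,(\A^n_x)^{-1}$ for all $n\in\Z$.
\item[(H3)] On the set of pairs with $y\in W^s_{\loc}(x)$, the map $(x,y)\mapsto H_{x,y}$ is continuous and $\|H_{x,y}-I_{x,y}\|\le c\,d(x,y)^\beta$.
\end{itemize}
The same is true of the {\em unstable holonomies} $H^{\A,u}_{x,y}$, defined for $y\in W^u(x)$ by letting $n\to-\infty$.
\end{proposition}

\begin{proof}
Choose $p\in\N$ so that $\|\A^p_x\|\,\|(\A^p_y)^{-1}\|\,(\nu^p_x)^\beta\le1/4$ whenever $y=x$. By uniform continuity this quantity is at most $1/2$ when $y$ is close enough to $x$, and any pair with $y\in W^s_{\loc}(x)$ is that close after a bounded number of iterates. Cutting the orbits into pieces of length $p$, we get
\begin{equation}\label{twopoint}
\|\A^n_x\|\,\|(\A^n_y)^{-1}\|\,(\nu^n_x)^\beta\le c\,2^{-n/p},\qquad y\in W^s_{\loc}(x).
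\end{equation}
Consecutive terms of the sequence defining $H_{x,y}$ differ by
$$
(\A^n_y)^{-1}\A_{y_n}^{-1}\big(I_{x_{n+1},y_{n+1}}\A_{x_n}-\A_{y_n}I_{x_n,y_n}\big)\A^n_x,
$$
which has norm at most $c\,2^{-n/p}d(x,y)^\beta$ by \eqref{holder} and \eqref{twopoint}. This gives uniform convergence on local leaves and (H3). Shifting the index $n$ gives convergence on whole leaves and (H2). By (H2), it suffices to check (H1) for $y,z\in W^s_{\loc}(x)$. In that case \eqref{I} gives $\|I_{y_n,z_n}I_{x_n,y_n}-I_{x_n,z_n}\|\le c\,(\nu^n_x)^\beta$, and by \eqref{twopoint} an error of this size disappears in the limit. For unstable holonomies, replace $f$ by $f^{-1}$.
\end{proof}

By \eqref{twopoint}, the holonomies are also independent of the choice of identifications satisfying \eqref{I}. A conjugacy $C$ \emph{intertwines the holonomies} of $\A$ and $\B$ if
\begin{equation}\label{inter}
C(y)\,H^{\A,*}_{x,y}=H^{\B,*}_{x,y}\,C(x)\qquad\text{for } y\in W^*(x),\quad *=s,u.
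\end{equation}

\subsection{Holonomy invariant sections}
We need the following result only for vector bundles and linear holonomies, and state it in that case.

\begin{theorem}[{\cite[Theorem D]{ASV}}]\label{ASVD}
Let $(f,\mu)$ satisfy Assumption \ref{PH}, and let $\LL$ be a continuous finite-dimensional vector bundle over $\M$. For $*=s,u$ and $y\in W^*(x)$, let $h^*_{x,y}:\LL_x\to\LL_y$ be linear isomorphisms which satisfy $h^*_{x,x}=\Id$ and $h^*_{y,z}h^*_{x,y}=h^*_{x,z}$, and which vary continuously over pairs with $y\in W^*_{\loc}(x)$. Let $\Psi$ be a measurable section of $\LL$ such that
$$
\Psi(y)=h^*_{x,y}\Psi(x),\qquad y\in W^*(x),\quad *=s,u,
$$
whenever $x$ and $y$ both belong to a certain set of full measure. Then $\Psi$ agrees almost everywhere with a continuous section for which these identities hold everywhere.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proof}

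\subsection{Two consequences of the triangular structure}
Give $V^i/V^{i-1}$ the quotient norm, and let $Q_i$ be the cocycle induced on it by $\psi\A$. By assumption there is $K$ such that
\begin{equation}\label{K}
\|(Q_i)^n_x\|\le K\qquad\text{for all }i,\ x\in\M,\ n\in\Z.
\end{equation}
The first lemma is the familiar polynomial bound, cf.\ \cite[Theorem 3.10]{KS13}. Its only role is to show that $\A$ has holonomies.

\begin{lemma}\label{bunched}
The cocycle $\A$ is fiber bunched.
\end{lemma}

\begin{proof}
Identify $V^i/V^{i-1}$ with the orthogonal complement of $V^{i-1}$ in $V^i$, and write $\psi(x)\A_x=D_x+N_x$, where $D=\bigoplus Q_i$ and $N_xV^i_x\subset V^{i-1}_{fx}$. Expand $(\psi\A)^n_x$, $n\in\N$, into products of factors $D$ and $N$. There are $\binom nm$ products with exactly $m$ factors $N$. Each has norm at most $K^{m+1}\sup_z\|N_z\|^m$, and vanishes if $m\ge k$. Hence $\|(\psi\A)^n_x\|\le c\,n^{k-1}$. The same argument applies to the inverse cocycle over $f^{-1}$. Since the scalar factors cancel, $\|\A^n_x\|\,\|(\A^n_x)^{-1}\|\le c\,|n|^{2k-2}$ for $n\ne0$. The lemma follows, as $\nu^n_x$ and $\hat\nu^{-n}_x$ decay exponentially, uniformly in $x$.
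\end{proof}

The second lemma is the key observation.

\begin{lemma}\label{distal}
For every $x\in\M$ and every nonzero linear map $X:\E_x\to\E_x$,
\begin{equation}\label{D}
\inf_{n\in\Z}\,\|\A^n_x\,X\,(\A^n_x)^{-1}\|>0.
\end{equation}
\end{lemma}

\begin{proof}
Take the least $i$ with $XV^i_x\neq\{0\}$, and then the least $j$ with $XV^i_x\subset V^j_x$. Then $X$ induces a nonzero map
$$
\bar X:V^i_x/V^{i-1}_x\to V^j_x/V^{j-1}_x.
$$
Let $X_n=\A^n_xX(\A^n_x)^{-1}=(\psi\A)^n_x\,X\,((\psi\A)^n_x)^{-1}$. As the flag is invariant, $X_n$ vanishes on $V^{i-1}_{x_n}$ and maps $V^i_{x_n}$ into $V^j_{x_n}$. The map it induces between the corresponding quotients is $\bar X_n=(Q_j)^n_x\,\bar X\,((Q_i)^n_x)^{-1}$. By \eqref{K},
$$
0<\|\bar X\|\le K^2\|\bar X_n\|\le K^2\|X_n\|\qquad\text{for all }n\in\Z. \qedhere
$$
\end{proof}

\subsection{Intertwining on a set of full measure}
By Lemma \ref{bunched} and Proposition \ref{hol}, both $\A$ and $\B$ have holonomies. Let $C$ be a measurable conjugacy between them.

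\begin{proposition}\label{ae}
There is a set $Y$ of full measure such that \eqref{inter} holds whenever $x,y\in Y$.
\end{proposition}

\begin{proof}
We treat stable holonomies and omit the superscript $s$. The unstable case is the same with $f^{-1}$ in place of $f$, and one then intersects the two sets.

Let $Y_0$ be an $f$-invariant set of full measure on which $C$ is invertible and \eqref{conj} holds. For $x,y\in Y_0$ on the same stable leaf, define
$$
\Delta(x,y)=C(x)^{-1}\,H^{\B}_{y,x}\,C(y)\,H^{\A}_{x,y}-\Id:\ \E_x\to\E_x.
$$
Then \eqref{inter} is equivalent to $\Delta(x,y)=0$. We have $C(x_n)=\B^n_x\,C(x)\,(\A^n_x)^{-1}$, and likewise for $y$. Substituting these formulas and (H2) into $\Delta(x_n,y_n)$, we see that all inner factors cancel, so that
\begin{equation}\label{equiv}
\Delta(x_n,y_n)=\A^n_x\,\Delta(x,y)\,(\A^n_x)^{-1}.
\end{equation}

By Lusin's theorem there are compact sets $S_1\subset S_2\subset\dots\subset Y_0$ such that $\mu(S_m)\to1$ and each restriction $C|_{S_m}$ is continuous. By Birkhoff's theorem, the frequency $\tau_m(x)$ with which the forward orbit of $x$ visits $S_m$ exists almost everywhere, and $\int\tau_m\,d\mu=\mu(S_m)$. Since $\tau_m\le\tau_{m+1}\le1$, we have $\tau_m\to1$ on a set $Y\subset Y_0$ of full measure.

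Let $x,y\in Y$ lie on the same stable leaf, and choose $m$ with $\tau_m(x),\tau_m(y)>1/2$. Then $x_n$ and $y_n$ both lie in $S_m$ for infinitely many $n\in\N$. Along a subsequence of these times $x_n$ converges to some $z\in S_m$, and so does $y_n$, because $d(x_n,y_n)\to0$. By (H3) and continuity of $C|_{S_m}$, along this subsequence
$$
\Delta(x_n,y_n)\to C(z)^{-1}C(z)-\Id=0.
$$
Now \eqref{equiv} and Lemma \ref{distal} force $\Delta(x,y)=0$.
\end{proof}

\subsection{Regularity of the conjugacy}
Let $\LL_x$ be the space of linear maps from $\E_x$ to $\E'_x$, and put $h^*_{x,y}(T)=H^{\B,*}_{x,y}\,T\,H^{\A,*}_{y,x}$. By (H1), (H3) and Proposition \ref{ae}, Theorem \ref{ASVD} applies to the section $C$ of $\LL$. So, after a change on a null set, $C$ is continuous and satisfies \eqref{inter} everywhere.

By \eqref{inter} the rank of $C$ is constant along stable and unstable leaves, hence on $\M$ by accessibility. Thus $C$ is invertible everywhere. Equation \eqref{conj} holds everywhere by continuity, since $\mu$ has full support. Finally, for $y\in W^*_{\loc}(x)$, equation \eqref{inter} gives
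$$
C(y)I_{x,y}-I_{x,y}C(x)=C(y)\big(I_{x,y}-H^{\A,*}_{x,y}\big)+\big(H^{\B,*}_{x,y}-I_{x,y}\big)C(x).
$$
By (H3) and boundedness of $C$, the right side has norm at most $c\,d(x,y)^\beta$. Hence $C$ is su-$\beta$-H\"older, and Theorem \ref{main} is proved. \qed

\begin{remark}
The flag \eqref{flag} and the function $\psi$ enter only through Lemmas \ref{bunched} and \ref{distal}, for which their continuity is enough. More generally, the proof gives the conclusion of Theorem \ref{main} for any two su-$\beta$-H\"older fiber bunched cocycles such that $\A$ satisfies \eqref{D}.
\end{remark}

\section{Proofs of Theorems \ref{const} and \ref{perturb}}\label{constant}

These deductions follow \cite[Section 5]{KS23}.

\subsection{Proof of Theorem \ref{const}}
Let $\rho$ be the common modulus of the eigenvalues. In a real Jordan basis, $\rho^{-1}A$ is block-triangular with orthogonal diagonal blocks. So Theorem \ref{main} applies with a constant flag and $\psi=\rho^{-1}$. \qed

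\subsection{Proof of Theorem \ref{perturb}}
Let $\R^d=\bigoplus E^i$ be the $A$-invariant splitting according to the distinct moduli $\rho_i$ of the eigenvalues. We use the standard persistence and H\"older regularity of dominated splittings (see \cite{HPS} and \cite[Lemma 5.1]{KSW}) in the following form. There is $\beta\in(0,\alpha]$, depending only on $A$, $f$ and $\alpha$, such that for each $\varepsilon>0$ every $\alpha$-H\"older cocycle $\B$ sufficiently $C^0$ close to $\A$ has a $\beta$-H\"older invariant splitting $\R^d=\bigoplus\E^i_x$ with
$$
c^{-1}\rho_i^n\,e^{-\varepsilon|n|}\,\|v\|\le\|\B^n_xv\|\le c\,\rho_i^n\,e^{\varepsilon|n|}\,\|v\|,\qquad v\in\E^i_x,\quad n\in\Z.
$$
The same bounds hold for $A$ on $E^i$. Take $\varepsilon$ so small that each $\B|_{\E^i}$ is fiber bunched and $2\varepsilon<|\log(\rho_j/\rho_i)|$ for $i\ne j$.

The blocks $C^{ji}(x):E^i\to\E^j_x$ of a measurable conjugacy satisfy $C^{ji}(x_n)A^n=\B^n_xC^{ji}(x)$ almost everywhere. If $i\ne j$ and $C^{ji}(x)\ne0$, it follows that $\|C^{ji}(x_n)\|\to\infty$ as $n\to+\infty$ or as $n\to-\infty$. By Poincar\'e recurrence this happens only on a null set. Thus $C$ is the direct sum of measurable conjugacies between $A|_{E^i}$ and $\B|_{\E^i}$, and Theorem \ref{const} applies to each of them. \qed

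\begin{thebibliography}{KSW}

\bibitem[ASV]{ASV} A. Avila, J. Santamaria, M. Viana. \emph{Holonomy invariance: rough regularity and applications to Lyapunov exponents.} Ast\'erisque 358 (2013), 13--74.

\bibitem[BW]{BW} K. Burns, A. Wilkinson. \emph{On the ergodicity of partially hyperbolic systems.} Ann. of Math. 171 (2010), 451--489.

\bibitem[CG]{CG} J.-P. Conze, Y. Guivarc'h. \emph{Remarques sur la distalit\'e dans les espaces vectoriels.} C. R. Acad. Sci. Paris S\'er. A 278 (1974), 1083--1086.

\bibitem[DW]{DW} J. DeWitt. \emph{Cocycles measurably conjugate to unipotent over hyperbolic systems.} arXiv:2302.02911.

\bibitem[F]{F} H. Furstenberg. \emph{The structure of distal flows.} Amer. J. Math. 85 (1963), 477--515.

\bibitem[HPS]{HPS} M. Hirsch, C. Pugh, M. Shub. \emph{Invariant manifolds.} Lecture Notes in Math. 583, Springer, 1977.

\bibitem[KS13]{KS13} B. Kalinin, V. Sadovskaya. \emph{Cocycles with one exponent over partially hyperbolic systems.} Geom. Dedicata 167 (2013), 167--188.

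\bibitem[KS16]{KS16} B. Kalinin, V. Sadovskaya. \emph{Holonomies and cohomology for cocycles over partially hyperbolic diffeomorphisms.} Discrete Contin. Dyn. Syst. 36 (2016), 245--259.

\bibitem[KS23]{KS23} B. Kalinin, V. Sadovskaya. \emph{On regularity of conjugacy between linear cocycles over partially hyperbolic systems.} arXiv:2309.09130.

\bibitem[KS26]{KS26} B. Kalinin, V. Sadovskaya. \emph{Periodic data rigidity for cocycles and hyperbolic automorphisms.} arXiv:2604.13401.

\bibitem[KSW]{KSW} B. Kalinin, V. Sadovskaya, Z. J. Wang. \emph{Smooth local rigidity for hyperbolic toral automorphisms.} Comm. Amer. Math. Soc. 3 (2023), 290--328.

\bibitem[L]{L} A. N. Liv\v{s}ic. \emph{Cohomology of dynamical systems.} Math. USSR Izv. 6 (1972), 1278--1301.

\bibitem[PW]{PW} M. Pollicott, C. P. Walkden. \emph{Liv\v{s}ic theorems for connected Lie groups.} Trans. Amer. Math. Soc. 353 (2001), 2879--2895.

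\bibitem[S15]{S15} V. Sadovskaya. \emph{Cohomology of fiber bunched cocycles over hyperbolic systems.} Ergodic Theory Dynam. Systems 35 (2015), 2669--2688.

\bibitem[Sch]{Sch} K. Schmidt. \emph{Remarks on Liv\v{s}ic' theory for nonabelian cocycles.} Ergodic Theory Dynam. Systems 19 (1999), 703--721.

\bibitem[W]{W} A. Wilkinson. \emph{The cohomological equation for partially hyperbolic diffeomorphisms.} Ast\'erisque 358 (2013), 75--165.

\end{thebibliography}

\end{document}
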